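\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\geq{\geqslant}
\def\leq{\leqslant}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\title{Cutting arcs and the signature of positive braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} Feller conjectured that the absolute value of the signature of a non-trivial positive braid link exceeds half of its first Betti number. We disprove this with knots and links on five strands, the least possible number, for which the ratio tends to $11/25$. In the other direction, we show that the ratio for long positive braids is asymptotically at least $1-2/\pi$ on any fixed number of strands, and at least $1-1/\sqrt3$ on five or six strands.
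\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

A {\em positive braid} on $n$ strands is a word $\beta=a_{i_1}\cdots a_{i_c}$ in the standard generators $a_1,\ldots,a_{n-1}$ of the braid group. We always assume that every generator occurs. The closure of $\beta$ is then a fibred link \cite{St}. Its fibre surface $S$ consists of $n$ disks and $c$ twisted bands, so the first Betti number of $S$ is $b_1(\beta)=c-n+1$. Let $\sigma(\beta)$ be the signature of the link. Rudolph \cite{Ru} showed that $\sigma(\beta)<0$ whenever $b_1(\beta)>0$. Stoimenow \cite{Sto} showed that $-\sigma$ tends to infinity with $b_1$, and Feller \cite{Fe1} that it does so at a linear rate. In the same article, Feller conjectured that
\begin{equation}\label{eq:conj}
-\sigma(\beta)>\tfrac12\, b_1(\beta)
\end{equation}
for all positive braids with $b_1(\beta)>0$. He later proved this for braids on at most four strands, where the factor $\frac12$ is optimal \cite{Fe2}. For arbitrary positive braids, the factor has been raised from $\frac1{100}$ in \cite{Fe1} to $\frac18$ in \cite{Fe2}, and then to $\frac14$ by Greene and Liechti \cite{GL}; see also \cite{BDL} for positive links. The conjecture fails as soon as a fifth strand is allowed:

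\begin{theorem} \label{thm:1} Put $X=a_3a_2a_4a_3$ and $W=a_1a_2^2a_1$. For odd $N\geq1$, the positive braid $\gamma_N=(a_3WX^4W)^N$ on five strands satisfies
\[ b_1(\gamma_N)=25N-4,\qquad -\sigma(\gamma_N)=11N+1. \]
The closure of $\gamma_N\,a_1a_2a_4$ is a knot with $b_1=25N-1$ and $-\sigma\leq 11N+3$.
\end{theorem}

These links and knots violate \eqref{eq:conj} for every odd $N\geq3$. They also rule out every factor larger than $11/25=0.44$, even up to an additive constant. Our second result shows that on five strands they are close to the worst case, and that further strands cannot make things much worse.

\begin{theorem} \label{thm:2} Let $\beta$ be a positive braid with $c$ letters on $n$ strands, and let $p=\lceil n/2\rceil$. Then
\[ -\sigma(\beta)\ \geq\ b_1(\beta)-\frac cp\,\cot\frac{\pi}{2p}\ \geq\ \Bigl(1-\frac2\pi\Bigr)b_1(\beta)-\frac2\pi\,(n-1). \]
\end{theorem}

Since $1-2/\pi=0.363\ldots$, this improves on the factor $\frac14$ whenever $b_1\geq 6n$. It does not replace the bound of \cite{GL} for braids with few crossings per strand.

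The examples have a parallel in Misev's study \cite{Mi} of the arcs along which a fibre surface can be cut so that it remains a fibre (compare \cite{BIRS}). He shows that a tree-like plumbing of positive Hopf bands has finitely many such arcs only if the tree is of type $ADE$. The borderline cases are the affine trees. There, a Jordan block makes the coordinate of a homology class dual to an arc grow linearly, and this growth produces infinitely many arcs. We measure the same kind of growth with the Seifert form. We start from a chain of affine pieces of type $\widetilde D_4$, which realises the factor $\frac12$, and plumb Hopf bands onto it at regular intervals. If the intervals are long enough, linear growth causes the contributions of the new bands to the signature to cancel. Thus we obtain many cutting arcs that preserve both fibredness and signature. Our proofs do not depend on the theorems of \cite{Mi}.

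We do not determine the optimal factor, and two questions remain. Is $1-2/\pi$ optimal when the number of strands is unrestricted? Can the term involving $n$ be removed from Theorem~\ref{thm:2}?

\subsection*{Plan of the article}
In Section~\ref{sec:form} we write the Seifert form of a positive braid in the coordinates dual to its cutting arcs. This reduces all signature computations to a signed sum of squares.

Section~\ref{sec:growth} describes the affine pieces and the linear growth along them. We first give a simple family of counterexamples on six strands and then prove Theorem~\ref{thm:1}.

In Section~\ref{sec:lower}, we deduce Theorem~\ref{thm:2} from a counting statement, Proposition~\ref{prop:count}, and compare the two theorems in Table~\ref{table}. That proposition is proved in Section~\ref{sec:proof}.

\section{Cutting arcs and the Seifert form of a positive braid} \label{sec:form}

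Fix a positive braid $\beta=a_{i_1}\cdots a_{i_c}$ with fibre surface $S$. We say that the $k$-th band lies in {\em column} $i_k$, and call it {\em odd} or {\em even} according to the parity of $i_k$. Let $c_{\rm odd}$ be the number of odd bands. Let $\alpha_k$ be the spanning arc of the $k$-th band. Cutting $S$ along $\alpha_k$ erases the $k$-th letter. Hence $\alpha_k$ preserves fibredness, provided that its column contains another band.

Orient the arcs in each column coherently. For a class in $H=H_1(S,\R)$, let $\xi_k$ be its intersection number with $\alpha_k$. These coordinates identify $H$ with the space of all $\xi\in\R^c$ whose entries sum to zero in every column. Two consecutive bands $k<l$ of one column determine a class with $\xi_k=1$, $\xi_l=-1$ and no other non-zero entry, called a {\em brick}. The bricks form a basis of $H$.

Let $q$ be the negative of the symmetrised Seifert form, so that $-\sigma(\beta)=\sign q$. Here $\sign$ denotes the number of positive squares minus the number of negative squares of a possibly degenerate form. The values of $q$ on bricks are well known (see \cite{Co}):
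\begin{itemize}
\item a brick pairs to $2$ with itself, and to $-1$ with a brick that shares a band with it;
\item two bricks in neighbouring columns pair to $\pm1$ if their bands interleave, and for given columns the sign is $+$ or $-$ according to which of the two bricks begins first;
\item all other pairings vanish.
\end{itemize}

\begin{definition} Add two empty columns, numbered $0$ and $n$, and read $\beta$ cyclically. The bands of each even column divide that column into {\em regions}; an empty even column is a single region. Let $u$ be a real function on the set of regions. If the $k$-th band is even, let $\delta_k(u)$ be the value of $u$ just after it minus the value just before it. If it is odd, let $\delta_k(u)$ be the value on the adjacent region of column $i_k-1$ minus the value on the adjacent region of column $i_k+1$. Put
\[ Q(u)=\sum_{i_k\ \rm odd}\delta_k(u)^2-\sum_{i_k\ \rm even}\delta_k(u)^2 . \]
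\end{definition}

The regions are the shaded regions of a chessboard colouring of the closed braid, and $Q$ is a Goeritz form. Part (a) below is therefore the formula of Gordon and Litherland, which is also the main tool in \cite{Fe2,BDL,GL}. We include a proof, since it gives part (b) as well. Let $\kappa(\beta)$ be the largest dimension of a subspace of $H$ on which $q\leq0$.

\begin{theorem}[compare \cite{GoL}] \label{thm:goeritz} \hfill
\begin{enumerate}
\item[(a)] $-\sigma(\beta)=c_{\rm odd}-\sign Q$.
\item[(b)] There is a space of dimension $\kappa(\beta)$, consisting of functions that vanish on the empty columns, on which $Q\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof} Consider pairs $(\eta,u)$, where $\eta$ assigns a real number $\eta_k$ to each odd band and $u$ is a function on the regions. On such pairs define
\begin{align*}
\tilde q(\eta,u)&=\sum_{i_k\ \rm odd}\bigl(\eta_k-\delta_k(u)\bigr)^2-Q(u)\\
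&=\sum_{i_k\ \rm odd}\eta_k^2+\sum_{i_k\ \rm even}\delta_k(u)^2-2\sum_{i_k\ \rm odd}\eta_k\,\delta_k(u).
\end{align*}
By the first expression, $\sign\tilde q=c_{\rm odd}-\sign Q$.

Embed $H$ into the space of pairs as follows. Given $\xi\in H$, put $\eta_k=\xi_k$ for the odd bands. Let $u$ be the function that satisfies $\delta_k(u)=\xi_k$ for the even bands and vanishes, in every even column, on the region containing the beginning of the word. For a brick in an even column, $u$ is the indicator function of the region between its two bands. The second expression for $\tilde q$ now shows that $\tilde q$ takes the values listed above on bricks, except possibly for one overall sign for each pair of neighbouring columns. These signs can be corrected one after another by reversing all the arcs in a column. Hence we may assume $\tilde q|_H=q$.

Let $C$ be the space of pairs $(0,u)$ with $u$ constant on each column. Then $\tilde q$ vanishes on $C$. A pair $(\eta,u)$ is orthogonal to $C$ exactly if $\eta$ sums to zero in each odd column, so $C^\perp=H\oplus C$. Passing to the orthogonal complement of an isotropic subspace does not change the signature. Thus $\sign\tilde q=\sign q$, which is (a).

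For (b), suppose $q\leq0$ on a subspace $U\subset H$. For $(\eta,u)\in U$, the first expression gives $Q(u)\geq\sum(\eta_k-\delta_k(u))^2\geq0$. In particular $u=0$ implies $\eta=0$. So the projection $(\eta,u)\mapsto u$ maps $U$ injectively onto a space as required.
\end{proof}

\begin{remark} \label{rem:cut} Cutting along a fibredness preserving arc $\alpha_k$ restricts $q$ to the hyperplane $\xi_k=0$. It therefore changes the signature by at most one.
\end{remark}

\section{Linear growth along affine pieces} \label{sec:growth}

The word $X=a_3a_2a_4a_3$ moves two parallel strands across two other parallel strands. Its square is conjugate to $(a_2a_4a_3^2)^2$, whose five bricks form the affine tree $\widetilde D_4$. We think of the fibre surface of $X^m$ as a chain of such pieces.

Suppose $X^m$ occurs as a subword of $\beta$. For $0\leq j\leq m$, let $w_j$ and $u_j$ be the values of a function in columns $2$ and $4$ after $j$ factors $X$. The {\em inner} variables $u_j,w_j$ with $0<j<m$ occur only in the terms of $Q$ that belong to this subword.

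\begin{lemma} \label{lem:chain} Let $m\geq2$ be even. After an invertible substitution for the inner variables, the contribution of $X^m$ to $Q$ is the sum of a form of signature zero in the new inner variables and of
\[ -\frac2m\,(u_m-u_0)(w_m-w_0). \]
\end{lemma}

\begin{proof} Put $s_j=u_j+w_j$ and $t_j=(-1)^j(u_j-w_j)$. The $j$-th factor $X$ contributes
\begin{multline*}
(u_{j-1}-w_{j-1})^2-(u_j-u_{j-1})^2-(w_j-w_{j-1})^2+(u_j-w_j)^2\\
=\tfrac12(t_j-t_{j-1})^2-\tfrac12(s_j-s_{j-1})^2 .
\end{multline*}
Split off the linear part of $s$ by writing $s_j=s_0+\frac jm(s_m-s_0)+s_j'$, so that $s_0'=s_m'=0$. Then
\[ \sum_{j=1}^m(s_j-s_{j-1})^2=\frac1m(s_m-s_0)^2+\sum_{j=1}^m(s'_j-s'_{j-1})^2 , \]
and the last sum is positive definite in $s_1',\ldots,s'_{m-1}$. Do the same for $t$. The variables $s'_j,t'_j$ contribute $m-1$ squares of each sign. What remains is $\frac1{2m}\bigl((t_m-t_0)^2-(s_m-s_0)^2\bigr)$, which is the stated expression because $m$ is even.
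\end{proof}

\begin{remark} \label{rem:jordan} In terms of $s_j$ and $d_j=u_j-w_j$, the form $Q$ is stationary in the inner variables when
\[ s_{j+1}-2s_j+s_{j-1}=0,\qquad d_{j+1}+2d_j+d_{j-1}=0. \]
These recursions are given by Jordan blocks with eigenvalues $1$ and $-1$, and their solutions grow linearly. A solution $s$ of slope one lowers $Q$ by an amount of order $m$ along the chain. At an odd band attached to the end of the chain, it has $\delta_k$ of order $m$, and so raises $Q$ by an amount of order $m^2$. The latter wins for large $m$. We will see that $m=4$ is large enough.
\end{remark}

In the rest of this section, sequences $(x_r)$ are indexed by $r\in\Z/N$, and $\Delta x_r=x_{r+1}-x_r$. We will use the identity
\begin{equation}\label{eq:alt}
\sum_r x_r^2-\frac14\sum_r(\Delta x_r)^2=\frac14\sum_r(x_r+x_{r+1})^2 .
\end{equation}
Its right hand side is positive definite if $N$ is odd.

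\subsection*{Six strands} We plumb Hopf bands onto both sides of the chain.

\begin{proposition} \label{prop:six} Let $m\geq4$ be even and let $N$ be odd. The positive braid $\beta_{m,N}=(a_1a_5X^m)^N$ on six strands satisfies
\[ b_1(\beta_{m,N})=(4m+2)N-5,\qquad -\sigma(\beta_{m,N})=2mN. \]
\end{proposition}

\begin{proof} There are $(4m+2)N$ letters, and $c_{\rm odd}=(2m+2)N$. Let $x,y$ be the values on columns $0$ and $6$. Let $x+w_r$ and $y+u_r$ be the values in columns $2$ and $4$ at the $r$-th occurrence of $a_1a_5$. By Lemma~\ref{lem:chain}, $Q$ has the same signature as
\[ \sum_r\Bigl(w_r^2+u_r^2-\frac2m\,\Delta u_r\,\Delta w_r\Bigr). \]
Since $m\geq4$, we have $\frac2m\Delta u_r\Delta w_r\leq\frac14(\Delta u_r)^2+\frac14(\Delta w_r)^2$. By \eqref{eq:alt}, the form is positive definite in the $2N$ variables $u_r,w_r$. Thus $\sign Q=2N$, and Theorem~\ref{thm:goeritz}(a) gives the claim.
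\end{proof}

Cut the fibre surface of $\beta_{m,N}$ along the spanning arcs of all bands in columns $1$ and $5$, except the first band of each. These $2N-2$ arcs preserve fibredness, and the result is the fibre surface of $\beta_{mN,1}$. By Proposition~\ref{prop:six}, the signature has not changed. The cut surface satisfies \eqref{eq:conj} only by the margin $3/2$, so the uncut one violates it once $N\geq3$. For example, $\beta_{4,3}$ has $54$ crossings, $b_1=49$ and $-\sigma=24$.

\subsection*{Five strands} The word $W=a_1a_2^2a_1$ carries the first strand once around the next two. Using it, we can replace each pair of extra bands by a single one.

\begin{proof}[Proof of Theorem~\ref{thm:1}] The word $\gamma_N$ has $25N$ letters, and $c_{\rm odd}=13N$. Adding a constant to a function does not change $Q$, so we may assume that the value on column $0$ is zero.

Consider one occurrence of $W$. Let $x,y,x'$ be the values in column $2$ before, between and after its two letters $a_2$. It contributes
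\[ x^2-(y-x)^2-(x'-y)^2+x'^2=\tfrac12(x+x')^2-2\Bigl(y-\frac{x+x'}2\Bigr)^2 . \]
The variable $y$ occurs nowhere else. So each of the $2N$ occurrences of $W$ splits off one negative square and leaves the term $\frac12(x+x')^2$.

Now consider the $r$-th factor $a_3WX^4W$. Let $z_r$ and $u_r$ be the values in columns $2$ and $4$ at its first letter. Let $v_r$ and $v_r'$ be the values in column $2$ just before and just after $X^4$. The values in column $4$ at these two places are $u_r$ and $u_{r+1}$. By Lemma~\ref{lem:chain} with $m=4$, we get $\sign Q=\sign Q'-2N$, where
\[ Q'=\sum_r\Bigl((u_r-z_r)^2+\tfrac12(z_r+v_r)^2+\tfrac12(v'_r+z_{r+1})^2-\tfrac12\Delta u_r\,(v'_r-v_r)\Bigr). \]
Replace the $4N$ variables $u_r,v_r,v_r',z_r$ by $z_r$ and
\[ e_r=u_r-z_r,\qquad A_r=z_r+v_r+\tfrac12\Delta u_r,\qquad B_r=v'_r+z_{r+1}-\tfrac12\Delta u_r . \]
This substitution is invertible. Completing the squares, the $r$-th summand becomes
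\begin{multline*}
e_r^2+\tfrac12A_r^2+\tfrac12B_r^2-\tfrac14(\Delta u_r)^2+\tfrac12\Delta u_r\,\Delta z_r\\
=e_r^2-\tfrac14(\Delta e_r)^2+\tfrac12A_r^2+\tfrac12B_r^2+\tfrac14(\Delta z_r)^2 .
\end{multline*}
Together with \eqref{eq:alt}, this gives
\[ Q'=\sum_r\Bigl(\tfrac14(e_r+e_{r+1})^2+\tfrac12A_r^2+\tfrac12B_r^2+\tfrac14(\Delta z_r)^2\Bigr). \]
As $N$ is odd, $Q'$ is positive semidefinite of rank $N+2N+(N-1)=4N-1$. Hence $\sign Q=2N-1$. By Theorem~\ref{thm:goeritz}(a),
\[ -\sigma(\gamma_N)=13N-(2N-1)=11N+1. \]

The braids $W$ and $X^4$ are pure and $N$ is odd. So $\gamma_Na_1a_2a_4$ induces the same permutation as $a_3a_1a_2a_4$, which is a $5$-cycle, and its closure is a knot. It has $25N+3$ letters, whence $b_1=25N-1$. Applying Remark~\ref{rem:cut} three times gives $-\sigma\leq11N+4$. This bound is odd and the signature of a knot is even, so $-\sigma\leq11N+3$.
\end{proof}

\section{The lower bound} \label{sec:lower}

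Throughout the last two sections, put
\[ p=\Bigl\lceil\frac n2\Bigr\rceil,\qquad \tau=\frac2p\,\cot\frac{\pi}{2p}. \]
The non-empty even columns are $2,4,\ldots,2p-2$. Theorem~\ref{thm:2} rests on the following count.

\begin{proposition} \label{prop:count} Let $\beta$ be a positive braid with $c$ letters on $n$ strands. Let $U$ be a space of functions that vanish on the empty columns, and suppose $Q\geq0$ on $U$. Then $\dim U\leq\frac14\tau c+2(p-1)$.
\end{proposition}

The proof is given in Section~\ref{sec:proof}. It adds the bands one at a time and eliminates each region as soon as it is complete. At every moment, what remains is a symmetric matrix of size $p-1$. Its eigenvalues travel around the circle $\R\cup\{\infty\}$, and each passage through $\infty$ accounts for one positive square of $Q$. This is a Sturm-type count, akin to the description of braid signatures by symplectic matrices due to Gambaudo and Ghys \cite{GG}. The additional point is a speed limit. In a suitable metric the circle has length $4$, and one band moves the eigenvalues by a total distance of at most $\tau$.

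\begin{proof}[Proof of Theorem~\ref{thm:2}] The word $\beta^N$ contains $N$ copies of $\beta$. Two bricks that lie within different copies neither share a band nor interleave. So the form $q$ of $\beta^N$ contains the orthogonal sum of $N$ copies of the form of $\beta$. Using Theorem~\ref{thm:goeritz}(b) and Proposition~\ref{prop:count} for $\beta^N$, we obtain
\[ N\kappa(\beta)\leq\kappa(\beta^N)\leq\tfrac14\tau Nc+2(p-1). \]
Letting $N$ tend to infinity gives $\kappa(\beta)\leq\frac14\tau c$.

The form $q$ has $b_1(\beta)-\kappa(\beta)$ positive squares and at most $\kappa(\beta)$ negative squares. Therefore $-\sigma(\beta)\geq b_1(\beta)-\frac12\tau c$, which is the first inequality. The second follows from $\cot x<1/x$ for $0<x\leq\pi/2$, and from $c=b_1(\beta)+n-1$.
\end{proof}

Let $r_n$ be the lower limit of $-\sigma(\beta)/b_1(\beta)$ over positive braids on $n$ strands, as $b_1(\beta)\to\infty$. Markov stabilisation shows $r_{n+1}\leq r_n$. Table~\ref{table} collects the resulting estimates. In its first line, Theorem~\ref{thm:2} recovers the optimal factor found in \cite{Fe2}.

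\begin{table}[h]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
Strands & lower bound for $r_n$ & upper bound for $r_n$\\ \hline\hline
$n=4$ & $1/2$ & $1/2$\\ \hline
$n=5,6$ & $1-1/\sqrt3=0.422\ldots$ & $11/25=0.44$\\ \hline
$n=7,8$ & $(3-\sqrt2)/4=0.396\ldots$ & $11/25$\\ \hline
$n\geq9$ & $1-2/\pi=0.363\ldots$ & $11/25$
\end{tabular}
\vspace{2ex}
\caption{The ratio of signature to first Betti number for long positive braids. \label{table}}
\end{table}

\section{Proof of Proposition~\ref{prop:count}} \label{sec:proof}

If $p=1$, then $U=0$ and there is nothing to prove. So assume $p\geq2$. Identify $\R^{p-1}$ with the space of real functions $u$ on $\Z/p$ that satisfy $u_0=0$. We think of $u_j$ as the current value in column $2j$. Let $\varepsilon_1,\ldots,\varepsilon_{p-1}$ be the standard basis, and define vectors $\ell_j\in\R^{p-1}$ by $\ell_j^Tu=u_j-u_{j+1}$, for $j\in\Z/p$. On functions that vanish on the empty columns, a band in column $2j+1$ contributes $(\ell_j^Tu)^2$ to $Q$.

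We need two lemmas. The first provides a metric in which odd and even bands have the same size.

\begin{lemma} \label{lem:metric} There is a positive definite symmetric matrix $M$ of size $p-1$ such that $\varepsilon_j^TM\varepsilon_j=\tau$ and $\ell_j^TM^{-1}\ell_j\leq\tau$ for all $j$.
\end{lemma}

\begin{proof} Let $\zeta=e^{2\pi i/p}$, put $\hat u_k=\sum_ju_j\zeta^{jk}$ and $\lambda_k=|1-\zeta^k|$, and define
\[ u^TMu=\frac1p\sum_{k=1}^{p-1}\lambda_k\,|\hat u_k|^2 . \]
The right hand side vanishes only if $u$ is constant, that is, if $u=0$. Since $\lambda_k=2\sin(\pi k/p)$, we have $\frac1p\sum_k\lambda_k=\tau$. This gives $\varepsilon_j^TM\varepsilon_j=\tau$. By Fourier inversion,
\[ u_j-u_{j+1}=\frac1p\sum_{k=1}^{p-1}\hat u_k\,\zeta^{-jk}(1-\zeta^{-k}). \]
The Cauchy--Schwarz inequality yields $(\ell_j^Tu)^2\leq\tau\cdot u^TMu$ for all $u$. Taking $u=M^{-1}\ell_j$ finishes the proof.
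\end{proof}

The second lemma is a standard trace estimate for perturbations of rank one. We apply it to the function
\[ f(z)=\begin{cases} z & \text{if } |z|\leq1,\\ 2\sign(z)-1/z & \text{if } |z|\geq1.\end{cases} \]
This function is $1$-Lipschitz, takes values in $(-2,2)$, and satisfies
\begin{equation}\label{eq:flip}
f(z)=f(-1/z)+2\sign(z)\qquad\text{for } z\neq0.
\end{equation}
For a symmetric matrix $A$, let $\tr f(A)$ be the sum of the values of $f$ on the eigenvalues of $A$.

\begin{lemma} \label{lem:trace} For every vector $v$, we have $\tr f(A+vv^T)\leq\tr f(A)+|v|^2$.
\end{lemma}

\begin{proof} When $vv^T$ is added to $A$, none of the ordered eigenvalues decreases, and their sum increases by $|v|^2$. The claim follows because $f$ is $1$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}] Open up the even columns at the beginning of the word. We then have $p-1$ initial variables, and one new variable for each even band. The formula for $Q$ defines a form $Q^\circ$ in these variables. Functions on the regions that vanish on the empty columns correspond to the subspace on which the last value in each column equals the first. Choose a positive definite form $Z_0$ in the initial variables, and put $G=Z_0+Q^\circ$. Then $G\geq0$ on $U$.

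We diagonalise $G$ by reading the word from left to right. After $k$ letters, the sum of $Z_0$ and the first $k$ terms of $Q^\circ$ will be a linear combination of split-off squares plus a form $Z_k$ in the $p-1$ current values. There are two kinds of step. Write $Z=Z_{k-1}$.

{\em \underline{Case 1.}} The $k$-th band lies in column $2j+1$. Then $Z_k=Z+\ell_j\ell_j^T$.

{\em \underline{Case 2.}} The $k$-th band lies in column $2j$. Let $u$ be the vector of values after the band, and $u+t\varepsilon_j$ the vector before it. The old value in column $2j$ occurs in no later term. We complete the square with respect to $t$ in
\begin{equation}\label{eq:step}
(u+t\varepsilon_j)^TZ(u+t\varepsilon_j)-t^2 .
\end{equation}
This splits off a square with coefficient $Z_{jj}-1$, which we call the {\em pivot}, and leaves
\[ Z_k=Z-\frac{Z\varepsilon_j\varepsilon_j^TZ}{Z_{jj}-1},\qquad\text{that is,}\qquad Z_k^{-1}=Z^{-1}-\varepsilon_j\varepsilon_j^T . \]
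The form \eqref{eq:step} visibly has signature $\sign Z-1$. So $\sign Z_k=\sign Z$ if the pivot is negative, and $\sign Z_k=\sign Z-2$ if it is positive.

Both steps are birational maps of the space of symmetric matrices. Hence we can choose $Z_0$ so that all $Z_k$ are invertible and all pivots are non-zero. Let $J$ be the number of positive pivots. Then $G$ is non-degenerate and has at most $J+p-1$ positive squares. Since $G\geq0$ on $U$, it follows that
\begin{equation}\label{eq:dim}
\dim U\leq J+p-1 .
\end{equation}

To bound $J$, take $M$ from Lemma~\ref{lem:metric} and put
\[ \Phi(Z)=\tr f\bigl(M^{-1/2}ZM^{-1/2}\bigr). \]
Then $|\Phi|\leq2(p-1)$. For invertible $Z$, equation \eqref{eq:flip} gives a second expression,
\[ \Phi(Z)=\tr f\bigl(-M^{1/2}Z^{-1}M^{1/2}\bigr)+2\sign Z . \]
In Case~1, apply Lemma~\ref{lem:trace} to the first expression, with $v=M^{-1/2}\ell_j$. By Lemma~\ref{lem:metric}, $\Phi$ increases by at most $\tau$. In Case~2, apply it to the second expression, with $v=M^{1/2}\varepsilon_j$. Now $\Phi$ increases by at most $\tau$ if the pivot is negative, and by at most $\tau-4$ if it is positive. Summing over all $c$ letters, we find
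\[ -4(p-1)\leq\Phi(Z_c)-\Phi(Z_0)\leq\tau c-4J . \]
Thus $J\leq\frac14\tau c+p-1$. Together with \eqref{eq:dim}, this proves the proposition.
\end{proof}

\end{document}
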